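# How the spectrum of a weakly hypercyclic operator must meet the unit circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dilworth and Troitsky proved that every component of the spectrum of a weakly hypercyclic operator meets the unit circle. We strengthen this in two ways, on arbitrary complex Banach spaces. First, if a bounded domain misses the unit circle and meets the spectrum, then the logarithm of the resolvent norm is not integrable for its harmonic measure. Second, if the closure of a Jordan domain outside the unit disc is a $K$-spectral set for the operator, then $\log^+\log^+\frac1{|z|-1}$ is not integrable for its harmonic measure. In both statements the exponent of integrability is optimal. We also show that the iterated logarithm is the threshold for weak hypercyclicity of expansive coanalytic Toeplitz operators.

## 1. Introduction

Throughout, $T$ is a bounded operator on a nonzero complex Banach space $X$. We write $\mathbb D$ for the open unit disc, $\mathbb T$ for the unit circle, and $m$ for normalized Lebesgue measure on $\mathbb T$. The harmonic measure of a domain $\Omega$ is $\omega_\Omega$. By Harnack's inequality, the choice of its base point does not affect our statements.

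A vector $x$ is *weakly hypercyclic* if $\{T^nx:n\ge0\}$ is weakly dense. Following Feldman [7], it is *$k$-weakly hypercyclic* if every bounded linear surjection $X\to\mathbb C^j$, $1\le j\le k$, maps this orbit to a dense set. The operator has one of these properties if some vector does. Thus

$$\text{hypercyclic}\Rightarrow\text{weakly hypercyclic}\Rightarrow\text{2-weakly hypercyclic}\Rightarrow\text{1-weakly hypercyclic}.$$

### Previous results

Kitai [11] proved that every component of the spectrum of a hypercyclic operator meets $\mathbb T$. Answering a question of Chan and Sanders [5], Dilworth and Troitsky [6] proved the same for weakly hypercyclic operators. Ball's plank theorem [1] can replace their growth lemma, so the conclusion also holds for 1-weakly hypercyclic operators; see [7] for this use of plank theorems.

Nothing more can be said about $\sigma(T)$ as a set. By Shkarin [15], every nonempty compact set whose components all meet $\mathbb T$ is the spectrum of a hypercyclic operator. A stronger conclusion must therefore be quantitative.

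The best quantitative results I know are in Shkarin's paper [16], and they concern Hilbert spaces. He shows that $T$ is not 1-weakly hypercyclic if $T^*T\ge I+S^*S$ for some $S$ commuting with $T$ with $S^2\ne0$. He also considers the operator $T_g$ of multiplication on $H^2$ by a nonconstant $g\in H^\infty$ with $|g|>1$ in $\mathbb D$. (For other nonconstant symbols, $T_g^*$ is either a contraction or, by [9], hypercyclic.) He proves:

* if $|g|=1$ on a subset of $\mathbb T$ of positive measure, then $T_g^*$ is weakly hypercyclic;
* if $\log(|g|-1)\in L^1(m)$, then $T_g^*$ is not 1-weakly hypercyclic.

### New results

We put $\|(z-T)^{-1}\|=\infty$ for $z\in\sigma(T)$.

**Theorem A.** *Let $T$ be 1-weakly hypercyclic. If $\Omega$ is any bounded domain with $\Omega\cap\mathbb T=\emptyset$ and $\Omega\cap\sigma(T)\neq\emptyset$, then*

$$\int_{\partial\Omega}\log^+\|(z-T)^{-1}\|\,d\omega_\Omega(z)=\infty .$$

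*The integrand cannot be replaced by its $p$-th power for any $0<p<1$, even for hypercyclic operators on Hilbert space.*

The Dilworth–Troitsky theorem is the case of a bounded integrand. Indeed, a component of $\sigma(T)$ missing $\mathbb T$ lies in a relatively clopen subset of $\sigma(T)$ missing $\mathbb T$. A component $\Omega$ of a small $\varepsilon$-neighbourhood of that subset meets $\sigma(T)$, misses $\mathbb T$, and has its boundary in the resolvent set.

Theorem A allows $\partial\Omega$ to touch the circle and to pass through the spectrum. For instance, applying it to $\mathbb D$ and to $\{1<|z|<\|T\|+2\}$ gives the following: *if $T$ is 1-weakly hypercyclic and $\log^+\|(z-T)^{-1}\|\in L^1(m)$, then $\sigma(T)\subset\mathbb T$.*

The second theorem measures the order of contact with the circle. For $1\le|z|\le\infty$ put

$$L(z)=\log^+\log^+\frac1{|z|-1}\in[0,\infty].$$

Let $\Omega$ be a Jordan domain of the Riemann sphere that is disjoint from $\overline{\mathbb D}$. We say that $\Omega$ *dominates* $T$ if $T$ is invertible and, for some constant $K$,

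$$\|p(T^{-1})\|\le K\sup_{z\in\Omega}|p(1/z)|\qquad\text{for all polynomials }p.$$

This holds, in particular, if $\overline\Omega$ is a $K$-spectral set for $T$.

**Theorem B.** *Suppose that $\Omega$ dominates $T$.*

1. *If $T$ is 2-weakly hypercyclic, in particular if it is weakly hypercyclic, then $\int_{\partial\Omega}L\,d\omega_\Omega=\infty$.*
2. *If $T$ is 1-weakly hypercyclic, then $\limsup_{t\to0^+}\omega_\Omega\{|z|\le1+t\}\log\frac1t>0$.*

Both dynamical hypotheses pass to nonzero quotients of $T$, hence to its Riesz parts. The weak-topology step in [6], which excludes a Riesz part with spectrum outside $\overline{\mathbb D}$, is the case $\Omega=\{\rho<|z|\le\infty\}$ with $\rho>1$.

Theorem B(1) has a near converse. Recall that a function $f$ is in *weak $L^1(\mu)$* if $\sup_{\lambda>0}\lambda\,\mu\{|f|>\lambda\}<\infty$.

**Theorem C.** *Let $g\in H^\infty$ satisfy $|g|>1$ in $\mathbb D$.*

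1. *If $L\circ g$ is not in weak $L^1(m)$, then $T_g^*$ is weakly hypercyclic.*
2. *If $L\circ g\in L^1(m)$, then $T_g^*$ is not 2-weakly hypercyclic.*
3. *If $\log(|g|-1)$ is in weak $L^1(m)$, then $T_g^*$ is not 1-weakly hypercyclic.*

*Consequently, let $\Omega$ be a bounded Jordan domain disjoint from $\overline{\mathbb D}$ such that $L$ is not in weak $L^1(\omega_\Omega)$. Then $\Omega$ dominates, with $K=1$, a weakly hypercyclic Hilbert space operator with spectrum $\overline\Omega$.*

This improves both of Shkarin's Toeplitz results. It leaves weak hypercyclicity undecided only when $L\circ g$ is in weak $L^1$ but not in $L^1$. Section 7 shows that $L^1$ is nevertheless optimal among integral conditions.

**Example.** Let $\Omega_\alpha$ be a smooth bounded Jordan domain outside $\overline{\mathbb D}$. Suppose that its boundary meets $\mathbb T$ only at $1$ and is given near $1$ by

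$$|z|=1+\exp\bigl(-\exp(|\arg z|^{-\alpha})\bigr).$$

Harmonic measure is comparable to arc length, and $L=|\arg z|^{-\alpha}$ near $1$. If $0<\alpha<1$, then $\Omega_\alpha$ dominates no weakly hypercyclic operator on any Banach space. If $\alpha>1$, it dominates one on Hilbert space. In particular, a single point of contact can suffice, and in Theorem B(1) one cannot replace $L$ by a power of $L$ with exponent less than $1$.

### Standard facts

The letters $c,C$ denote positive constants that may change from line to line. We use basic Hardy space theory freely, together with the following facts.

**(F1)** If $x$ is 1-weakly hypercyclic and $0\ne F\in X^*$, then $F(T^nx)$ visits every nonempty open subset of $\mathbb C$ infinitely often. In particular, it is unbounded and does not tend to infinity.

**(F2)** (Ball [1].) If $\sum\|x_n\|^{-1}<\infty$, there is $F\in X^*$ with $|F(x_n)|\ge1$ for all $n$.

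**(F3)** If $h:\mathbb D\to\mathbb D$ is holomorphic, then

$$\sum_{k\ge0}\Bigl|\int h^k\psi\,dm\Bigr|^2\le C_h\|\psi\|_2^2\qquad(\psi\in L^2(m)).$$

This is the dual form of Littlewood's theorem that $f\mapsto f\circ h$ is bounded on $H^2$.

**(F4)** Let $\pi:\mathbb D\to\Omega$ be a universal covering map of a bounded domain. Its radial limits lie in $\partial\Omega$ almost everywhere, and they carry $m$ to harmonic measure at $\pi(0)$; see [8, Ch. 2].

Finally, $\mathcal P=L^1/H^1_0$ is the space of weak\*-continuous functionals on $H^\infty$. Each $\Lambda\in\mathcal P$ has the form $\Lambda(f)=\int f\varphi\,dm$, and $\|\Lambda\|$ is the infimum of $\|\varphi\|_1$ over such densities $\varphi$.

## 2. A plank lemma for $H^\infty$

Ball's complex plank theorem [2] improves the exponent in (F2) from $1$ to $2$ in Hilbert spaces. We need this improvement in $\mathcal P$, up to logarithms.

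**Lemma 1.** *There is an absolute constant $c>0$ such that, for every sequence $(\Lambda_l)_{l\ge3}$ in $\mathcal P$, some $w\in H^\infty$ with $\|w\|_\infty\le1$ satisfies*

$$|\Lambda_l(w)|\ge\frac{c\,\|\Lambda_l\|}{\sqrt l\,\log^3l}\qquad(l\ge3).$$

We maximize a weighted product, as in Ortega-Moreno's proof [13] of Ball's theorem, but with a convex penalty in the spirit of Nazarov [12]. The weight and the analytic cut-off below are devices of Bourgain [4] and Kislyakov [10].

*Proof.* All constants in this proof are absolute. We may assume that $\|\Lambda_l\|=1$ for all $l$. By weak\* compactness, it suffices to obtain the inequalities for $3\le l\le d$ with $c$ independent of $d$. Choose densities $\varphi_l$ for $\Lambda_l$ with $\|\varphi_l\|_1\le2$. Choose also $w_l$ in the unit ball of $H^\infty$ with $\Lambda_l(w_l)=1$.

*Step 1: a weight.* A tilde denotes the conjugate function; conjugation is a contraction on $L^2$. Put

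$$\delta_0=\Bigl(1+\sum_{l\ge3} l^{-2}|\varphi_l|\Bigr)^{1/2},\qquad \delta_{k+1}=|\tilde\delta_k|,\qquad\delta=\sum_{k\ge0}2^{-k}\delta_k .$$

Then $\delta\ge1$, $\|\delta\|_2\le C$, $|\tilde\delta|\le2\delta$, and $|\varphi_l|\le l^2\delta^2$.

*Step 2: an extremal function.* On the closed unit ball of $H^\infty$ define

$$V(f)=\int\exp\Bigl(\frac1{1-|f|^2}\Bigr)\delta^2\,dm\in(0,\infty].$$

This function is convex, and it is lower semicontinuous in the $L^2$ norm by Fatou's lemma. Hence it is weak\* lower semicontinuous on the ball.

Put $p_l=1/(l\log^2l)$, so that $p_l\le1$ and $\sum p_l<\infty$. The function

$$\sum_{l=3}^dp_l\log|\Lambda_l(f)|-V(f)$$

is weak\* upper semicontinuous and is finite somewhere. Let $f$ be a point where it attains its maximum. Comparing $f$ with $f/2$ and using convexity gives

$$\tfrac12\bigl(V(f)-V(0)\bigr)\le V(f)-V(f/2)\le\log2\sum p_l .$$

Hence $V(f)\le C$. Write $s=1/(1-|f|^2)$, which is finite almost everywhere.

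*Step 3: a perturbation.* Fix $l$ with $3\le l\le d$. Let $\tau=A\log l$, where $A\ge1$ is an absolute constant chosen below. Put $\beta=\delta s^2\tau^{-2}\mathbf 1_{\{s>\tau\}}$. Then

$$\|\beta\|_2^2\le\int_{\{s>\tau\}}s^4\delta^2\,dm\le Ce^{-\tau/2}V(f)\le Ce^{-\tau/2}.$$

Define

$$\Psi=\frac{\delta+i\tilde\delta}{\delta+i\tilde\delta+\beta+i\tilde\beta}.$$

The numerator is in $H^2$, and the denominator is holomorphic with real part at least $1$. Thus $\Psi\in H^2$. On $\mathbb T$,

$$|\Psi|\le\frac{3\delta}{\delta+\beta}\le\frac{3\tau^2}{s^2},\qquad|1-\Psi|\le\frac{|\beta+i\tilde\beta|}{\delta}.$$

It follows that $\Psi\in H^\infty$ and that

$$\int|\varphi_l||1-\Psi|\,dm\le2l^2\|\delta\|_2\|\beta\|_2\le Cl^{2-A/4}\le\tfrac12$$

if $A$ is large enough. Therefore $b=w_l\Psi$ satisfies

$$|\Lambda_l(b)|\ge\tfrac12,\qquad s^2|b|\le3\tau^2.$$

*Step 4: averaging over a circle.* Put $\rho=\sqrt{p_l}/(18\tau^2)$. For $|z|\le\rho$ we have $|zb|\le1/(6s^2)$, so

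$$1-|f+zb|^2\ge\frac1s-\frac1{2s^2}\ge\frac1{s+1}.$$

In particular, $f+zb$ lies in the unit ball. Moreover, the second derivatives of $\xi\mapsto\exp(1/(1-|\xi|^2))$ at $\xi=f+zb$ are bounded by $Cs^4e^s$. Apply Taylor's formula and average over $|z|=\rho$. The linear term vanishes, and we obtain

$$\int_0^{2\pi}V(f+\rho e^{i\theta}b)\frac{d\theta}{2\pi}-V(f)\le C\int s^4\rho^2|b|^2e^s\delta^2\,dm\le Cp_l .$$

By Jensen's formula, the average of $\log|\Lambda_k(f+\rho e^{i\theta}b)|$ is $\log\max(|\Lambda_k(f)|,\rho|\Lambda_k(b)|)$. This is at least $\log|\Lambda_k(f)|$ for every $k$. The maximality of $f$ now gives

$$p_l\log\frac{\rho|\Lambda_l(b)|}{|\Lambda_l(f)|}\le Cp_l .$$

Hence $|\Lambda_l(f)|\ge c\rho\ge c/(\sqrt l\log^3l)$. Take $w=f$. ∎

## 3. The main obstruction

All our negative results rest on the following proposition.

**Proposition 2.** *Let $h:\mathbb D\to\mathbb D$ be holomorphic and not identically zero, and put $u=-\log|h|$ on $\mathbb T$. Suppose that a nonzero bounded linear map $J:X\to\mathcal P$ satisfies*

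$$(JTy)(hf)=(Jy)(f)\qquad(y\in X,\ f\in H^\infty).\tag{1}$$

*(a) If $T$ is 1-weakly hypercyclic, then $\kappa:=\limsup_{t\to0^+}m\{u\le t\}\log\frac1t>0$. If moreover $J$ has dense range, then $\kappa=\infty$.*

*(b) If $T$ is 2-weakly hypercyclic, then $\int\log\log(e+1/u)\,dm=\infty$.*

*Proof.* Let $x$ be a 1-weakly, respectively 2-weakly, hypercyclic vector, and put $\Lambda_n=JT^nx$. By (1),

$$\Lambda_n(f)=\Lambda_N(h^{N-n}f)\qquad(0\le n\le N).\tag2$$

So $\|\Lambda_n\|$ is nondecreasing. It tends to infinity by (F1), because $J\neq0$.

**(a)** Suppose that $\kappa<\infty$. If $\|\Lambda_N\|>N$ for all large $N$, then Lemma 1 gives $w$ with $|\Lambda_N(w)|\to\infty$, contrary to (F1). Hence $\|\Lambda_N\|\le N$ for infinitely many $N$.

For these $N$, let $q_N$ be the outer function with $q_N(0)>0$ whose modulus is $N^{-2}$ on $\{u\le N^{-1/2}\}$ and $1$ elsewhere. Along a subsequence, $q_N\to q$ weak\*, with $\|q\|_\infty\le1$. Since

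$$q_N(0)=\exp\bigl(-2m\{u\le N^{-1/2}\}\log N\bigr),$$

we have $q(0)\ge e^{-4\kappa}$. For fixed $n$ and $f$, (2) gives

$$|\Lambda_n(q_Nf)|\le N\max\bigl(N^{-2},e^{-(N-n)/\sqrt N}\bigr)\|f\|_\infty\longrightarrow0 .$$

Thus the functional $y\mapsto(Jy)(qf)$ vanishes on the orbit of $x$. By (F1), it is zero for every $f\in H^\infty$.

If $\kappa=0$, then $q=1$, and so $J=0$. If $J$ has dense range, then $q=0$. Both conclusions are impossible.

**(b)** Suppose that the integral is finite. Then there is an outer function $v\in H^\infty$ with $|v|=(\log(e+1/u))^{-6}$. Considering separately the sets $\{u\le2^{-j/2}\}$ and $\{u>2^{-j/2}\}$, we see that

$$\|h^{2^j}v\|_\infty\le Cj^{-6}\qquad(j\ge1).\tag3$$

Rescale $J$ so that $\|\Lambda_0\|\le1$. For $j\ge1$, let $N_j$ be the largest $n$ with $\|\Lambda_n\|\le2^j$. Choose a density $\varphi_j$ for $\Lambda_{N_j}$ with $\|\varphi_j\|_1\le2^{j+1}$. There is an outer function $q$ with

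$$|q|=\Bigl(1+\sum_{j\ge1}j^{-2}2^{-j}|\varphi_j|\Bigr)^{-1},$$

because the sum is integrable. It satisfies

$$|q\varphi_j|\le j^22^j.\tag4$$

As $qv$ is outer, $qvH^\infty$ is weak\* dense in $H^\infty$. So there is $f_0$ with $\|f_0\|_\infty\le1$ for which the functional $F(y)=(Jy)(qvf_0)$ is nonzero.

By (2), for $0\le n\le N_j-2^j$,

$$F(T^nx)=\int h^{N_j-2^j-n}\psi_j\,dm,\qquad\text{where }\psi_j=h^{2^j}v\,q\varphi_j\,f_0 .$$

By (3) and (4), $\|\psi_j\|_\infty\le C2^jj^{-4}$. Hence (F3) gives

$$\sum_{0\le n\le N_j-2^j}|F(T^nx)|^2\le C4^jj^{-8}.$$

Let $n_1<n_2<\cdots$ be all the integers $n\ge0$ with $|F(T^nx)|>1$. There are infinitely many by (F1). The last estimate shows that

$$\#\{l:n_l\le N_j\}\le2^j+C4^jj^{-8}\le C4^jj^{-8}.$$

For large $l$, choose $j$ with $2^{j-1}<\|\Lambda_{n_l}\|\le2^j$. Then $n_l\le N_j$, so $l\le C4^jj^{-8}$. This implies first that $j\ge c\log l$, and then that

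$$\|\Lambda_{n_l}\|\ge c\sqrt l\,\log^4l .$$

By Lemma 1, there is $w\in H^\infty$ such that $G(y)=(Jy)(w)$ satisfies $|G(T^{n_l}x)|\to\infty$.

If $F$ and $G$ are linearly independent, then $(F,G)$ maps the orbit to a dense subset of $\mathbb C^2$. So $|F(T^nx)|>1$ and $|G(T^nx)|<1$ for infinitely many $n$, a contradiction. If $G$ is a multiple of $F$, the infinitely many $n$ with $1<|F(T^nx)|<2$ give a contradiction. ∎

## 4. Proof of Theorem A

We prove the divergence here; sharpness is proved in Section 7. Put

$$r(z)=\min\bigl(1,\|(z-T)^{-1}\|^{-1}\bigr).$$

This function vanishes exactly on $\sigma(T)$, and the Neumann series shows that it is 1-Lipschitz. The integrand in Theorem A is $\log(1/r)$.

**Lemma 3.** *Let $T$ be any bounded operator. Let $\Omega$ be a bounded domain containing a point $z_0\in\sigma(T)$, and suppose that $\int\log(1/r)\,d\omega_\Omega<\infty$. Let $\pi:\mathbb D\to\Omega$ be a universal covering map with $\pi(0)=z_0$. Then there is a nonzero bounded linear map $J:X\to\mathcal P$ with*

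$$(JTy)(f)=(Jy)(\pi f)\qquad(y\in X,\ f\in H^\infty).$$

*Proof.* By (F4), there is an outer function $q$ with $|q|=r\circ\pi$ on $\mathbb T$. The operator function

$$Z(\zeta)=q(\zeta)(\pi(\zeta)-T)^{-1}$$

is defined almost everywhere on $\mathbb T$, is strongly measurable, and has norm at most $1$. For $x^*\in X^*$ put

$$(Jy)(f)=\int\zeta f(\zeta)\,x^*(Z(\zeta)y)\,dm(\zeta).$$

The required identity follows from $ZT=\pi Z-qI$ and $\int\zeta fq\,dm=0$.

Suppose that $J=0$ for every choice of $x^*$. Taking $f(\zeta)=(\pi(\zeta)-z_0)/\zeta$ gives $\int(\pi-z_0)Z\,dm=0$. Therefore

$$(z_0-T)\int Z\,dm=\int(\pi-T)Z\,dm=q(0)I .$$

The two factors on the left commute, and $q(0)\ne0$. This contradicts $z_0\in\sigma(T)$. ∎

Now let $x$ be a 1-weakly hypercyclic vector for $T$. Fix $z_0\in\Omega\cap\sigma(T)$, use it as the base point of all harmonic measures, and suppose that $\int\log(1/r)\,d\omega_\Omega<\infty$. Since $\Omega$ is connected, there are two cases.

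*Case 1: $\Omega\subset\mathbb D$.* Take $J$ from Lemma 3. For every $f$, the sequence $(JT^nx)(f)=(Jx)(\pi^nf)$ is bounded. By (F1), $J=0$, a contradiction.

*Case 2: $\Omega\subset\{|z|>1\}$.* We first move the boundary away from $\mathbb T$. Let $\Omega'$ be the component containing $z_0$ of the open set

$$\{z\in\Omega:\ |z|-1>r(z)/4\}.$$

On $\partial\Omega'$ we have $|z|-1\ge r(z)/4$, with equality on $\partial\Omega'\cap\Omega$. We claim that

$$\int\log(1/r)\,d\omega_{\Omega'}<\infty.\tag5$$

For $z\in\Omega$, let $U(z)$ be the expected value of $\log(1/r(\xi))$, where $\xi$ is the first exit point from $\Omega$ of Brownian motion started at $z$. On $\partial\Omega$ put $U=\log(1/r)$. Then $U\ge0$, and the strong Markov property gives

$$\int U\,d\omega_{\Omega'}=U(z_0)<\infty.$$

Let $z\in\partial\Omega'\cap\Omega$, and put $a=|z|-1=r(z)/4\in(0,\frac14]$. At least a quarter of the circle with centre $z$ and radius $2a$ lies in $\overline{\mathbb D}$. Indeed,

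$$|1+a-2ae^{i\theta}|\le1\iff\cos\theta\ge\frac{2+5a}{4+4a},$$

and this holds for $|\theta|\le\pi/4$. So, with probability at least $\frac14$, the motion has left $\Omega$ by the time it first reaches that circle. In that event $|\xi-z|\le2a$, and hence $r(\xi)\le\frac32r(z)$. It follows that

$$\log(1/r(z))\le4U(z)+1 .$$

This inequality is trivial on $\partial\Omega'\cap\partial\Omega$. Integrating it proves (5).

Apply Lemma 3 to $\Omega'$, with covering map $\pi$. Then $h=1/\pi$ maps $\mathbb D$ into $\mathbb D$, and (1) holds. Since $|\pi|-1\ge(r\circ\pi)/4$ almost everywhere on $\mathbb T$, (5) shows that $u=\log|\pi|$ satisfies $\log^+(1/u)\in L^1(m)$. Hence $m\{u\le t\}\log\frac1t\to0$ as $t\to0^+$. This contradicts Proposition 2(a). ∎

## 5. Proof of Theorem B

Let $h$ be a conformal map of $\mathbb D$ onto the Jordan domain $\{1/z:z\in\Omega\}\subset\mathbb D$. By Carathéodory's theorem, $h$ extends to a homeomorphism of the closures, and $1/h$ carries $m$ to $\omega_\Omega$. By Mergelyan's theorem, the polynomials in $h$ are dense in the disc algebra $A(\mathbb D)$. Since $\Omega$ dominates $T$, there is a bounded unital homomorphism

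$$\Theta:A(\mathbb D)\to\mathcal L(X)\qquad\text{with }\Theta(h)=T^{-1}.$$

Fix $x^*\in X^*$ of norm one. For $y\in X$, the functional $f\mapsto x^*(\Theta(f)y)$ is represented by a measure on $\mathbb T$ of norm at most $K\|y\|$. Write this measure as $\varphi_y\,dm+d\nu_y$, with $\nu_y$ singular.

By the F. and M. Riesz theorem, $\nu_y$ is uniquely determined by $y$, and so is the element $Jy\in\mathcal P$ with density $\varphi_y$. Both depend linearly and boundedly on $y$. Since $\Theta(hf)T=\Theta(f)$, this uniqueness gives (1), as well as

$$h\,\nu_{Ty}=\nu_y .$$

We show that $\nu_y=0$ for all $y$. Let $x$ be 1-weakly hypercyclic and put $\mu_n=\nu_{T^nx}$, so that $\mu_n=h^k\mu_{n+k}$. Suppose that $|\mu_n|\{|h|\le\rho\}>0$ for some $n$ and some $0<\rho<1$. Then $\|\mu_{n+k}\|\ge c\rho^{-k}$, so the orbit of $x$ grows geometrically. This contradicts (F1) and (F2).

Hence every $\mu_n$ is carried by $\{|h|=1\}$, and $\|\mu_n\|=\|\mu_0\|$. For each $f\in C(\mathbb T)$, the functional $y\mapsto\int f\,d\nu_y$ is then bounded on the orbit, so it is zero by (F1). Thus $\nu_y=0$ for all $y$.

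It follows that $(Jy)(1)=x^*(y)$, so $J\ne0$ and Proposition 2 applies. At the boundary point $z=1/h$ we have $|z|-1=e^u-1$, which is comparable to $u$ when either is small. Parts (b) and (a) of the proposition therefore give parts (1) and (2) of the theorem. ∎

## 6. Proof of Theorem C

We work on the Hilbert space $X=(H^2)^*$, with

$$(Ty)(v)=y(gv).$$

The Riesz map is a conjugate-linear isometry intertwining $T_g^*$ and $T$, so it suffices to treat $T$. Put $h=1/g$ and $u=\log|g|$. The inverse $S=T^{-1}$ is given by $(Sy)(v)=y(hv)$.

Restriction of functionals to $H^\infty$ is a bounded map $J:X\to\mathcal P$ satisfying (1). It has dense range because $L^2$ is dense in $L^1$. So parts (2) and (3) follow from Proposition 2.

The last assertion of the theorem follows from part (1) by taking for $g$ a conformal map onto $\Omega$. Indeed, then $\sigma(T)=\overline\Omega$ and $\|p(T^{-1})\|=\|p(1/g)\|_\infty$.

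It remains to prove part (1). We use a quenching function of Carleman–Goluzin–Krylov type. As in [5] and [16], weak density ultimately comes from the divergence of the harmonic series.

Let $\mathcal E$ be the linear span of the evaluations at points of $\mathbb D$. It is dense in $X$. For $y\in\mathcal E$ and $\eta>0$, let $\mathcal U(y,\eta)$ be the set of $x\in X$ for which some finitely supported probability vector $(p_n)_{n\ge0}$ satisfies

$$\sup_{v\in H^2,\ \|v\|_2\le1}\ \sum_np_n\,|(T^nx-y)(v)|^2<\eta.\tag6$$

This set is open. **It suffices to show that it is dense.**

To see this, use Baire's theorem to find $x$ lying in $\mathcal U(y,1/k)$ for all $k\ge1$ and all $y$ in a countable dense subset of $\mathcal E$. Given unit vectors $v_1,\dots,v_j\in H^2$, sum (6) over them. For some $n$ we get $\sum_i|(T^nx-y)(v_i)|^2<j/k$. Thus each such $y$ lies in the weak closure of the orbit, and $x$ is weakly hypercyclic.

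Fix $x_0,y\in\mathcal E$. We construct vectors tending to $x_0$ for which the left side of (6) tends to $0$.

*Step 1: choice of scales.* By hypothesis, $\lambda\,m\{L\circ g>\lambda\}\to\infty$ along some sequence $\lambda\to\infty$. All limits below are taken along this sequence, and $\lambda$ is assumed large. Put

$$t=\exp(-e^\lambda),\qquad M=\lfloor\exp(e^{\lambda/3})\rfloor .$$

Since $\{L\circ g>\lambda\}\subset\{u\le t\}$, we have $m\{u\le t\}\log\log M\to\infty$.

The sets $\{M^{6i}t<u\le M^{6i+6}t\}$, for $0\le i<\lceil\log M\rceil$, are disjoint. So one of them has measure at most $1/\log M$. Let $\tau=M^{6i}t$ for that $i$. Then $M^6\tau\le1$, because $\log^2M=o(e^\lambda)$. Partition $\mathbb T$ into

$$E_0=\{u\le\tau\},\qquad E_1=\{\tau<u\le M^6\tau\},\qquad E_2=\{u>M^6\tau\}.$$

By construction,

$$m(E_0)\log\log M\to\infty,\qquad m(E_1)\log M\le1.\tag7$$

Set

$$d=\lceil1/(M^5\tau)\rceil,\qquad n_l=d\,(l+Ml^2)\quad(1\le l\le M).$$

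Then $d\ge M$ and $n_M\le4/(M^2\tau)\le1/\tau$.

The differences $n_l-n_i$, for $i<l$, are at least $d$ and are pairwise distinct. Indeed,

$$(n_l-n_i)/d=(l-i)+M(l-i)(l+i).$$

Reduction modulo $M$ determines $l-i$, and then $l+i$ is determined too.

*Step 2: moving functionals onto $E_0$.* Put $R=(\log M)^{1/4}$. Let $Q$ be an outer function with modulus $R$ on $E_0$, $M^{-2}$ on $E_1$, and $1$ on $E_2$. For fixed $a\in\mathbb D$ with Poisson kernel $P_a$, (7) gives

$$\log|Q(a)|\ge(\min P_a)\,m(E_0)\log R-2\max P_a\longrightarrow\infty .$$

Write $y(v)=\sum_kc_kv(a_k)$, a finite sum, and put

$$\varphi=Q\sum_k\frac{c_kP_{a_k}}{Q(a_k)}.$$

Then $y(v)=\int\varphi v\,dm$ for all $v\in H^2$. Also $|\varphi|\le\varepsilon|Q|$, where $\varepsilon=\varepsilon(\lambda)\to0$. Define

$$y^\flat(v)=\int_{E_0}\varphi v\,dm .$$

This functional has three properties:

$$\|y^\flat-y\|\le\varepsilon,\tag8$$

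$$\|S^ny^\flat\|\le M^{-2}\qquad(n\ge d),\tag9$$

$$\sum_{n=0}^{n_M}|(T^ny^\flat)(v)|^2\le CR^2\|v\|_2^2\qquad(v\in H^2).\tag{10}$$

Inequality (8) holds because $|\varphi|\le\varepsilon$ outside $E_0$.

For (9), write

$$(S^ny^\flat)(v)=(S^ny)(v)-\int_{E_1\cup E_2}\varphi h^nv\,dm.$$

Let $\rho=\max_k|h(a_k)|<1$. For $n\ge d$ we have $n\ge M$ and $nM^6\tau\ge M$. Therefore

$$\|S^ny^\flat\|\le C\rho^M+\varepsilon M^{-2}+\varepsilon e^{-M}\le M^{-2}.$$

For (10), write

$$(T^ny^\flat)(v)=\int h^{n_M-n}\psi\,dm,\qquad\text{where }\psi=\mathbf 1_{E_0}\,g^{n_M}\varphi v.$$

Since $n_M\tau\le1$, we have $\|\psi\|_2\le e\varepsilon R\|v\|_2$, and (F3) applies.

Define $x_0^\flat$ from $x_0$ in the same way. It satisfies the same estimates.

*Step 3: the vector.* Put

$$x=x_0^\flat+\sum_{i=1}^MS^{n_i}y^\flat .$$

By (8) and (9), $x\to x_0$. For $1\le l\le M$,

$$T^{n_l}x-y=T^{n_l}x_0^\flat+\sum_{i<l}T^{n_l-n_i}y^\flat+e_l,$$

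where

$$e_l=y^\flat-y+\sum_{i>l}S^{n_i-n_l}y^\flat,\qquad\|e_l\|\le\varepsilon+1/M .$$

Let $\|v\|_2\le1$. By Cauchy–Schwarz, the distinctness of the differences, and (10),

$$\sum_{l=1}^M\frac1l\Bigl|\sum_{i<l}(T^{n_l-n_i}y^\flat)(v)\Bigr|^2\le\sum_{1\le i<l\le M}|(T^{n_l-n_i}y^\flat)(v)|^2\le CR^2 .$$

By (10) for $x_0^\flat$, we also have $\sum_l|(T^{n_l}x_0^\flat)(v)|^2\le CR^2$.

Give $n_l$ the probability $1/(lH_M)$, where $H_M=\sum_{l\le M}1/l\ge\log M$. The left side of (6) is then at most

$$\frac{CR^2}{\log M}+3\Bigl(\varepsilon+\frac1M\Bigr)^2 .$$

This tends to $0$, since $R^2=\sqrt{\log M}$. Hence $x_0$ lies in the closure of $\mathcal U(y,\eta)$. As $\mathcal E$ is dense, so is $\mathcal U(y,\eta)$. ∎

## 7. Optimality

### The iterated logarithm

**Corollary 4.** *Let $\Phi:[0,\infty)\to[0,\infty)$ be nondecreasing, and put $\Phi(\infty)=\sup\Phi$. The following are equivalent.*

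1. *$\int\Phi(L\circ g)\,dm=\infty$ whenever $g\in H^\infty$, $|g|>1$ in $\mathbb D$, and $T_g^*$ is weakly hypercyclic.*
2. *$\liminf_{t\to\infty}\Phi(t)/t>0$.*

*Proof.* Theorem C(2) shows that (2) implies (1).

If (2) fails, choose $t_j\ge4^j$ with $\Phi(t_j)\le4^{-j}t_j$. Since $\sum j/t_j<1$, there are disjoint arcs $I_j$ with $m(I_j)=j/t_j$. Let $g$ be outer, with $|g|=1+\exp(-e^{t_j})$ on $I_j$ and $|g|=2$ elsewhere. Then $|g|>1$ in $\mathbb D$, and $L\circ g=t_j$ on $I_j$. So $L\circ g$ is not in weak $L^1$, and $T_g^*$ is weakly hypercyclic by Theorem C(1). But

$$\int\Phi(L\circ g)\,dm\le\Phi(0)+\sum_j j4^{-j}<\infty.\qquad∎$$

### The exponent in Theorem A

Fix $0<p<\gamma<\beta<1$, and let

$$W=\{z:\ |\arg z|<\beta\pi/2,\ 0<|z|<\cos(\beta\pi/2)\}.$$

Let $Y$ be the Hilbert space of holomorphic functions on $W$ with

$$\|f\|^2=\sum_{n\ge0}(n!)^{-2-2\gamma}\|f^{(n)}\|^2_{L^2(W)}<\infty .$$

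By the Leibniz rule and Young's inequality, multiplication by a holomorphic function $\psi$ has norm on $Y$ at most

$$\sum_{k\ge0}(k!)^{-1-\gamma}\sup_W|\psi^{(k)}|.\tag{11}$$

Let $B$ be the transpose, acting on $Y^*$, of multiplication by $z$. Put $T=I+B$.

*The operator $T$ is hypercyclic.* By Sobolev embedding on the convex domain $W$, all derivatives of $f\in Y$ extend continuously to $\overline W$, and

$$\sup_W|f^{(n)}|\le C^{n+1}(n!)^{1+\gamma}\|f\|.$$

So the functionals $e_n(f)=f^{(n)}(0)/n!$ satisfy $\|e_n\|\le C^{n+1}(n!)^\gamma$. Also $Be_0=0$ and $Be_n=e_{n-1}$ for $n\ge1$.

If $e_n(f)=0$ for all $n$, then Taylor's formula, optimized over its order, gives $|f(z)|\le C\exp(-c|z|^{-1/\gamma})$. By Watson's uniqueness theorem, a holomorphic function with this decay in a sector of opening greater than $\gamma\pi$ is zero. Hence the $e_n$ span a dense subspace of $Y^*$.

The map $\ell^2\to Y^*$ sending the $n$-th basis vector to $e_n/n!$ is therefore bounded and has dense range. It intertwines the backward shift $B_0$ with weights $1/n$ and the operator $B$. By Salas's theorem [14] (see also [3, Ch. 2]), the identity plus a unilateral backward shift with bounded positive weights is hypercyclic. So $I+B_0$ is hypercyclic, and hence so is $T$.

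*The resolvent estimate.* Evaluations at points of $W$ are eigenvectors of $T$, so $1+W\subset\sigma(T)$. The disc $\Omega=\{|z-3|<2\}$ therefore meets $\sigma(T)$, and it misses $\mathbb T$.

Its boundary meets $1+\overline W$ only at $1$, where it has a vertical tangent. Consequently

$$d(z):=\operatorname{dist}(z,1+W)\ge c|z-1|\qquad(z\in\partial\Omega).$$

By (11), for $z\in\partial\Omega\setminus\{1\}$,

$$\|(z-T)^{-1}\|\le\sum_{k\ge0}\frac{d(z)^{-k-1}}{(k!)^{\gamma}}\le C\exp\bigl(C|z-1|^{-1/\gamma}\bigr).$$

Since $p<\gamma$, it follows that

$$\int_{\partial\Omega}\bigl(\log^+\|(z-T)^{-1}\|\bigr)^p\,d\omega_\Omega<\infty .$$

This completes the proof of Theorem A. ∎
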